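\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Irreducibility of the Yablonskii-Vorob'ev and Umemura Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational solutions of the second and third Painlev\'e equations are built from the Yablonskii-Vorob'ev and Umemura polynomials, whose $n^\mathrm{th}$ members have degree $\tfrac12n(n+1)$. Kametaka conjectured that the Yablonskii-Vorob'ev polynomials are irreducible over $\QQ$ once a possible root at the origin is removed. We prove this conjecture unconditionally for all sufficiently large $n$. The proof pairs each root with the accessory parameter of a linear differential equation and compares the size of traces of monomials in these two numbers with their divisibility by many primes. We also prove that the Umemura polynomials making up the rational Painlev\'e-III solutions with $m=0$ are irreducible for every $n$.
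\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the arithmetic of the poles of rational solutions of the second and third Painlev\'e equations. These poles are roots of special polynomials indexed by an integer $n$. Their location in the complex plane for large $n$ has been studied in depth. For Painlev\'e-II we refer to \cite{BertolaB15,BuckinghamM14}, and for Painlev\'e-III to the Riemann-Hilbert representation of Bothner, Miller, and Sheng \cite{BothnerMS18} and the subsequent analysis in \cite{BarhoumiLMP24,BothnerM20}. Much less is known about the poles as algebraic numbers. The first question is whether the nonzero roots of each polynomial are all conjugate over $\QQ$. For Painlev\'e-II it was raised by Kametaka some forty years ago, and we answer it for all large $n$.

\subsection{The Painlev\'e-II and Painlev\'e-III equations and their special polynomials}
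The \emph{Yablonskii-Vorob'ev polynomials} \cite{Vorobev65,Yablonskii59} are defined by
\begin{equation}
Q_{n+1}Q_{n-1}=xQ_n^2-4\left(Q_nQ_n''-Q_n'^2\right),\quad Q_0=1,\quad Q_1=x,
\label{eq:YV}
\end{equation}
and $u=(\log(Q_{n-1}/Q_n))'$ is the rational solution of $u''=2u^3+xu+n$. Put
\[
N=N_n:=\tfrac12n(n+1),\quad A_n:=\prod_{k=1}^n(2k-1)!!.
\]
Then $Q_n\in\ZZ[x]$ is monic of degree $N$, its roots are simple and are permuted by multiplication by the cube roots of unity, and $Q_n(0)=0$ exactly when $n\equiv1\pmod 3$ \cite{FukutaniOU00,Taneda00}. We write $Q_n^*:=Q_n/x$ in that case and $Q_n^*:=Q_n$ otherwise.

For the Painlev\'e-III equation
\[
u''=\frac{u'^2}{u}-\frac{u'}{x}+\frac{4(n+m)u^2+4(n-m)}{x}+4u^3-\frac4u,\quad n\in\ZZ_{\ge0},\quad m\in\mathbb{C},
\]
the rational solution tending to $1$ at infinity is
\begin{equation}
u_n(x;m)=\frac{s_n(x;m-1)s_{n-1}(x;m)}{s_n(x;m)s_{n-1}(x;m-1)},
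\label{eq:un}
\end{equation}
where the \emph{Umemura polynomials} $s_n$, normalized as in \cite{BothnerMS18}, are given by \cite{Clarkson03,KajiwaraM99}
\begin{equation}
s_n(x;m)=A_n\det[h_{2i-j}]_{i,j=1}^n,\quad \sum_kh_k\lambda^k=\ee^{2x\lambda}(1+\lambda)^{m+1/2}.
\label{eq:Umemura}
\end{equation}
After a shift and a rescaling of $x$ they degenerate to $Q_n$ as $m\to\infty$ \cite{KajiwaraM99}.

\subsection{Main results}
On the basis of computer calculations, Kametaka \cite{Kametaka85} conjectured that $Q_n^*$ is irreducible over $\QQ$ for every $n\ge2$. Our main result is the following.
\begin{theorem}
There exists $n_0$ such that $Q_n^*$ is irreducible over $\QQ$ for all $n\ge n_0$.
\label{thm:YV}
\end{theorem}
We have not computed $n_0$, so finitely many cases of the conjecture remain open. For the rational Painlev\'e-III solutions with $m=0$ we can treat every $n$.
\begin{theorem}
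For all $n\ge1$, the polynomials $s_n(x;0)$ and $s_n(x;-1)$ are irreducible over $\QQ$.
\label{thm:Umemura}
\end{theorem}
Thus the roots of each of the four factors of $u_n(x;0)$ in \eqref{eq:un}, plotted in \cite[Figure 1]{BothnerMS18}, form one Galois orbit. We do not treat general rational $m$.

The closest earlier results on $Q_n$ are the congruences of Kaneko and Ochiai \cite{KanekoO03}, the discriminant formula of Roberts \cite{Roberts02}, and Roffelsen's theorem that the nonzero roots are irrational \cite{Roffelsen10}. We know of no published proof of irreducibility for an infinite set of $n$. For $m=\tfrac12$, the Umemura polynomial is a power of $x$ times a Bessel polynomial, and the latter is irreducible by a theorem of Filaseta and Trifonov \cite{FilasetaT02}. Their proof uses Newton polygons, as does our proof of Theorem~\ref{thm:Umemura}, which is modeled on Coleman's treatment of the truncated exponential \cite{Coleman87}.

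Theorem~\ref{thm:YV} is proved by a different method. The difficulty is that the degree is of order $n^2$, while the ramified primes are only of order $n$. We attach to each root $x$ a second algebraic integer $b$. Modulo a prime $p$ dividing $n-c$ or $n+1+c$, the points $(x,b)$ with $x\not\equiv0$ fall onto the small configuration belonging to $Q_c$. Hence the trace of a monomial of degree $k\ge c$ in $(x,b)$ is determined modulo $p$ by the traces of earlier monomials. The product of the available primes is about $(n/k)^{2k}$, and for suitable $k$ this is much larger than the monomial. A counting argument then shows that there is no room for the two copies of $\ZZ[x,b]$ that a factorization would provide. The use of the box principle with divisibility by many primes is in the tradition of Thue and Siegel and of the algebraicity criterion of the Chudnovskys \cite{ChudnovskyC85}.

In Section~\ref{sec:ODE} we introduce $b$ and estimate it, together with related quantities, at all places. Section~\ref{sec:modp} describes the roots modulo $p$. Theorem~\ref{thm:YV} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:Umemura} in Section~\ref{sec:Umemura}. Throughout, $C$ and all implied constants are absolute, and $o(\cdot)$ refers to $n\to\infty$. For each prime $p$ we fix a valuation $v$ on $\overline{\QQ}$ with $v(p)=1$. When $p$ is understood, $y\equiv y'$ means $v(y-y')>0$.

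\section{The Linear Equation Attached to a Root}
\label{sec:ODE}
\subsection{Known properties of $Q_n$}
For a prime $p$, let $c(p)$ be the smallest integer $c\ge0$ such that $p$ divides $(n-c)(n+1+c)$. We will use the following published results.
\begin{prop}\label{p:known}
\leavevmode
\begin{itemize}
\item[1.] \cite{KajiwaraO96} $Q_n=A_n\det[q_{2i-j}]_{i,j=1}^n$, where $\sum_kq_k(x)\lambda^k=\ee^{\xi(\lambda)}$ and $\xi(\lambda):=x\lambda-\tfrac43\lambda^3$.
\item[2.] \cite{BuckinghamM14,Kametaka83} All roots of $Q_n$ satisfy $|x|\le Cn^{2/3}$.
\item[3.] \cite{KanekoO03} If $p\ge5$ and $c=c(p)$, then $Q_n\equiv x^{N_n-N_c}Q_c\pmod p$.
\item[4.] \cite{Roberts02} No prime $p>2c+1$ divides the discriminant of $Q_c$.
\end{itemize}
\end{prop}
In statement 3, the case $n\equiv-1-c$ follows from the case $n\equiv c$ by running \eqref{eq:YV} backwards from a multiple of $p$.

\subsection{The accessory parameter}
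It is a familiar fact that at a pole of a Painlev\'e function the Lax system reduces to a scalar equation with an accessory parameter; see \cite{BertolaCG24} for the rational Painlev\'e-II solutions. We derive the version we need directly.
\begin{lem}\label{l:ODE}
Let $x$ be a root of $Q_n$. There is a unique monic polynomial $\Pi(\lambda)=\sum_{j=0}^{n-1}a_j\lambda^{n-1-j}$ such that $f:=\ee^{\xi}\Pi$ satisfies $f(\lambda)-f(-\lambda)=O(\lambda^{2n+1})$ as $\lambda\to0$. Moreover $\Pi(0)\neq0$ and
\begin{equation}
2\xi'(\lambda)\Pi(\lambda)\Pi(-\lambda)+\Pi'(\lambda)\Pi(-\lambda)+\Pi(\lambda)\Pi'(-\lambda)=8(-1)^n\lambda^{2n}.
\label{eq:Wronskian}
\end{equation}
Setting $a_j:=0$ for $j<0$ and $j\ge n$, and $b:=8a_1$, we have $b=-4Q_n''(x)/Q_n'(x)$ and
\begin{equation}
8(j+1)a_{j+1}=ba_j+2jxa_{j-1}+\left(n(n+1)-j(j-1)\right)a_{j-2},\quad j\ge0.
\label{eq:recurrence}
\end{equation}
\end{lem}
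\begin{proof}
By statement 1 of Proposition~\ref{p:known}, there is a nonzero $\Pi$ of degree at most $n-1$ for which the coefficients of $\lambda,\lambda^3,\dots,\lambda^{2n-1}$ in $f$ vanish. The left-hand side $W$ of \eqref{eq:Wronskian} is a polynomial of degree $2\deg\Pi+2\le2n$. It equals $2(f_ef_o'-f_e'f_o)$, where $f_e$ and $f_o$ are the even and odd parts of $f$. Hence $W=O(\lambda^{2n})$, and $W=O(\lambda^{2n+1})$ if $\Pi(0)=0$. It follows that $\deg\Pi=n-1$ and $\Pi(0)\ne0$. This gives uniqueness and \eqref{eq:Wronskian}.

The functions $f(\pm\lambda)$ have Wronskian proportional to $\lambda^{2n}$, so they solve an equation $f''-2n\lambda^{-1}f'=qf$ with $q$ a Laurent polynomial. Since $f(0)\neq0$ and $f'(0)=0$, $q$ is a polynomial. Expanding at $\lambda=\infty$ gives $q=\xi'^2+b$. Thus
\[
\Pi''+(2x-8\lambda^2-2n\lambda^{-1})\Pi'+(8(n-1)\lambda-2nx\lambda^{-1}-b)\Pi=0,
\]
which is \eqref{eq:recurrence}.

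To identify $b$, we may assume $n\ge2$. Consider the columns $[q_{2i-1-j}]_{i=1}^n$, $j\ge0$. Let $D_k$ be the determinant of columns $0,\dots,n$ with column $k$ omitted, and let $D$ be that of columns $0,\dots,n-2,n+1$. Differentiation in $x$ replaces column $j$ by column $j+1$, so
\[
Q_n=A_nD_n,\quad Q_n'=A_nD_{n-1},\quad Q_n''=A_n(D_{n-2}+D).
\]
The substitution $q_k\mapsto q_k+\epsilon q_{k-2}$ is a unipotent row operation and leaves $D_n$ unchanged. Computed by columns, its first-order effect is $\epsilon(D-D_{n-2})$, so $D=D_{n-2}$. Cramer's rule now gives $a_1=-D_{n-2}/D_{n-1}=-Q_n''/(2Q_n')$.
\end{proof}

Give the monomial $x^ib^j$ the \emph{weight} $i+2j$. By \eqref{eq:recurrence}, $8^jj!\,a_j$ is a polynomial in $\ZZ[x,b]$ equal to $b^j$ plus terms of lower weight, with coefficients of size $n^{O(j)}$ for $j\le n$. We regard polynomials in $(x,b)$ also as functions on the roots of $Q_n$.

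\subsection{Estimates at all places}
\begin{lem}\label{l:arch}
At every root, $|b|\le Cn^{4/3}$ and $|a_j|\le(Cn^{4/3})^j/j!$.
\end{lem}
\begin{proof}
Choose $j$ to maximize $|a_j|n^{-j/3}$. Then \eqref{eq:recurrence} gives $|b|\le8n^{4/3}+2n^{2/3}|x|+2n^{4/3}$. The bound on $a_j$ follows from \eqref{eq:recurrence} by induction on $j\le n$, using $|x|\le Cn^{2/3}$.
\end{proof}

\begin{lem}\label{l:padic}
At every root, $2^ja_j$ is an algebraic integer. In particular so is $b$. If $p\ge5$, then
\begin{equation}
v(a_j)\ge\frac{j}{3p}-\frac12,\quad\text{and}\quad v(x)\le\frac1{p-1}\quad\text{if $x\ne0$.}
\label{eq:padic}
\end{equation}
\end{lem}
\begin{proof}
Let $|\cdot|_p:=p^{-v(\cdot)}$, and let $\|\cdot\|$ be the Gauss norm of radius $\rho$ on $\overline{\QQ}(\lambda)$. This is the multiplicative norm with $\|\sum c_k\lambda^k\|=\max|c_k|_p\rho^k$. Put $Y(\lambda):=\sum a_j\lambda^{-j}$, and let $\lambda_k$ be the roots of $\Pi$. Then \eqref{eq:Wronskian} reads $w=w_0+\varepsilon$, where
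\[
w:=\sum_k\left(\frac{\lambda}{\lambda-\lambda_k}-\frac{\lambda}{\lambda+\lambda_k}\right),\quad w_0:=8\lambda^3-2x\lambda,\quad\varepsilon:=-\frac{8\lambda^3}{Y(\lambda)Y(-\lambda)}.
\]
Each fraction in $w$ has norm at most $1$. If $|8|_p\rho^3>1$, then $\|\varepsilon\|=\|w_0\|\ge|8|_p\rho^3$, and hence $\|Y\|\le1$. Letting $\rho\downarrow1$ for odd $p$ and $\rho\downarrow2$ for $p=2$ shows that $2^ja_j$ is integral.

Now let $p\ge5$ and $p^{-1/(3p)}<\rho\le1$. Then $w$, $w_0$, and $\varepsilon$ lie in the ring of elements of norm at most $1$. The derivation $\partial:=\lambda\,\dd/\dd\lambda$ does not increase the norm, and on this ring the map
\[
\mathcal{C}(y):=\partial^{p-1}y-y+y^p
\]
is additive modulo $p$. For $y=\lambda/(\lambda-a)$ we have $\partial y=y-y^2$, so $\mathcal{C}(y)\in\ZZ[y]$. The expansion $y=-\sum_{k\ge1}(\lambda/a)^k$ shows that in fact $\mathcal{C}(y)\in p\ZZ[y]$; this is a case of Jacobson's formula for the $p$-curvature. Hence $\mathcal{C}(w)$ vanishes modulo $p$, while $\mathcal{C}(w_0)$ is congruent to $w_0^p$. Since $\|w_0\|^p\ge\rho^{3p}>|p|_p$, we get
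\[
\rho^{3p}\le\|w_0\|^p=\|\mathcal{C}(\varepsilon)\|\le\|\varepsilon\|=\rho^3\|Y\|^{-2}.
\]
Thus $|a_j|_p\le\rho^j\|Y\|\le\rho^jp^{1/2}$, and letting $\rho\downarrow p^{-1/(3p)}$ gives the first inequality in \eqref{eq:padic}.

For the second, let $\widetilde{f}$ and $\widetilde{\Pi}$ belong to the root $\omega x$, where $\omega$ is a primitive cube root of unity, and put $y:=(1-\omega)x$. The product $f(\lambda)\widetilde{f}(-\lambda)=\ee^{y\lambda}\Pi(\lambda)\widetilde{\Pi}(-\lambda)$ is even up to $O(\lambda^{2n+1})$. Its coefficient of $\lambda^{2n-1}$ therefore vanishes, which gives
\[
\pm y+\sum_{k\ge2}g_k\frac{y^k}{k!}=0
\]
with $v(g_k)\ge0$. As $v(k!)\le(k-1)/(p-1)$, this is impossible if $y\ne0$ and $v(x)=v(y)>1/(p-1)$.
\end{proof}

Write $t_+:=\max(t,0)$ and define
\[
B_j:=2^ja_j\prod_{p\ge5}p^{-\lfloor j/(3p)-1/2\rfloor_+}.
\]
By Mertens' estimate the product is $j^{-j/3}\ee^{O(j)}$. Lemmas~\ref{l:arch} and \ref{l:padic} show that the values of $B_j$ at the roots are algebraic integers satisfying
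\begin{equation}
|B_j|\le C^j(n/j)^{4j/3}.
\label{eq:B-bound}
\end{equation}
As a polynomial, $B_j$ is a rational multiple of $b^j$ plus terms of lower weight, and the multiplier is a unit at every odd prime $p>j$.

\section{Reduction Modulo a Prime}
\label{sec:modp}
\subsection{Core roots}
Call a prime $p$ \emph{good} if $p\ge5$ and $p>2c(p)+1$. For such $p$, call a root $x$ of $Q_n$ a \emph{core root} if $v(x)=0$. Order the monomials $x^ib^j$ first by weight and then by the exponent $i$. We say that a monomial $\mm$ is \emph{removable} on a set of core roots if there is $r\in\ZZ[x,b]$, involving only monomials that precede $\mm$, such that $\mm\equiv r$ at every point of the set.
\begin{lem}\label{l:core}
Let $p$ be good and $c=c(p)$.
\begin{itemize}
\item[1.] The core roots have distinct residues and are unramified over $\QQ_p$. At each of them $a_j\equiv0$ for $c\le j<p$.
\item[2.] Every monomial $x^ib^j$ with $i+j\ge c$ is removable on the set of all core roots.
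\item[3.] Let $P\in\ZZ[x,b]$ have weight $\delta\ge1$ and leading coefficient prime to $p$. A monomial that is divisible by the leading monomial of $P$, or that has weight greater than $c+\delta$, is removable on the set of core roots where $P\equiv0$.
\end{itemize}
\end{lem}
\begin{proof}
By statements 3 and 4 of Proposition~\ref{p:known}, the core roots reduce bijectively to the nonzero roots of $Q_c$ modulo $p$, and they are simple roots of $Q_n$ modulo $p$. In particular there are none if $c=0$, so assume $c\ge1$. Since $p$ divides $N_n-N_c$, the formula $b=-4Q_n''/Q_n'$ shows that at a core root the pair $(x,b)$ is congruent to the pair belonging to a root of $Q_c$. Also $n(n+1)\equiv c(c+1)$, so \eqref{eq:recurrence} gives statement 1.

At a root of $Q_c$, put $\pi_k:=a_{c-1-k}$. Then $\pi_0\ne0$, $\pi_c=\pi_{c+1}=0$, and \eqref{eq:recurrence} with $n=c$ becomes
\[
(k+2)(2c-1-k)\pi_{k+2}=8(c-k)\pi_{k-1}-b\pi_k-2(c-1-k)x\pi_{k+1},\quad-1\le k\le c-1.
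\]
The factor on the left is prime to $p$. Hence $\pi_k/\pi_0=\Phi_k(x,b)$ for $k\le c+1$, where $\Phi_k$ has $p$-integral coefficients and weight at most $k$. Both $\Phi_c$ and $\Phi_{c+1}$ vanish modulo $p$ at the core roots.

Let $\varphi_k\in\mathbb{F}_p[x,b]$ be the reduction of the part of $\Phi_k$ of weight $k$. Then $\varphi_{-1}=0$, $\varphi_0=1$, and
\begin{equation}
(k+2)(2c-1-k)\varphi_{k+2}+2(c-1-k)x\varphi_{k+1}=-b\varphi_k.
\label{eq:forms}
\end{equation}
Setting $b=0$ shows that the coefficient of $x^k$ in $\varphi_k$ is nonzero for $k\le c$. Reading \eqref{eq:forms} backwards shows that the ideal $J:=(\varphi_c,\varphi_{c+1})$ contains $b^j\varphi_{c-j}$ for $0\le j\le c$. This form has leading monomial $x^{c-j}b^j$. Every homogeneous element of $J$ agrees on the core roots with a polynomial of lower weight, so statement 2 follows.

The first case of statement 3 is clear. For the second, let $\varphi\ne0$ be the reduction of the part of $P$ of weight $\delta$. It suffices to show that $(\varphi)+J$ contains all forms of weight greater than $c+\delta$, and we may check this over $\overline{\mathbb{F}}_p$. Since $b^c\in J$ and $\varphi_c(x,0)\ne0$, the forms $\varphi_c$ and $\varphi_{c+1}$ have no common zero except the origin. The one of odd weight is divisible by $x$.

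Let $e$ be the even one of $c+2$ and $c+3$. The forms of weight $e$ in $J$ include $b$ and $x^2$ times the generator of even weight, and a power of $x$ times the other generator. So they too have no common zero except the origin, and a generic such form $\psi$ is coprime to $\varphi$. The quotient by $(\varphi,\psi)$ has Hilbert series
\[
\frac{(1-t^\delta)(1-t^e)}{(1-t)(1-t^2)},
\]
which is a polynomial of degree $\delta+e-3\le c+\delta$.
\end{proof}

\subsection{Primes close to $n$}
For these primes the other roots occur almost exactly in blocks of $p$.
\begin{lem}\label{l:blocks}
Let $n$ be large and let $p\in[0.9n,n]$ be prime. If $F\in\ZZ[x]$ is a monic factor of $Q_n^*$, then the number of roots of $F$ that are not core roots is congruent modulo $p$ to one of $-2,-1,0,1$.
\end{lem}
\begin{proof}
Here $c=c(p)=n-p$, the prime $p$ is good, and $w:=v(A_n)=n-\tfrac12(p-1)$ satisfies $pw=N_n-N_c$. For $k\le2n-1$, the coefficient of $x^i$ in $q_k$ has valuation at least $-i/p$. Hence the coefficient of $x^i$ in $Q_n$ has valuation at least $w-i/p$. Equivalently,
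\[
\sum_{Q_n(x)=0}\min\left(v(x),1/p\right)\ge w.
\]
The number of roots with $v(x)>0$, including a possible root $0$, is $pw$ or $pw+1$.

For each nonzero root with $v(x)>0$, put $\eta:=v(x)-1/p$. By the last inequality, the negative values of $\eta$ sum to at least $-1/p$. The sum of the valuations of these roots is an integer, and their number is $pw-1$, $pw$, or $pw+1$. So $\sum\eta$ lies within $1/p$ of an integer. By \eqref{eq:padic},
\[
\sum\eta\le\frac{pw+1}{p(p-1)}<1-\frac1p,
\]
and therefore $\sum\eta\le1/p$. Thus the positive values of $\eta$ sum to at most $2/p$. If $F$ has $r$ roots that are not core roots, then $v(F(0))-r/p$ is the sum of their values of $\eta$, and it lies in $[-1/p,2/p]$. Since $v(F(0))\in\ZZ$, the lemma follows.
\end{proof}

\subsection{The supply of primes}
For an integer $k\ge2$, let $M(k)$ be the product of the primes $p>2k+1$ with $c(p)\le k$. All of these primes are good.
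\begin{lem}\label{l:primes}
Uniformly for $n^{0.26}\le k\le n^{0.7}$, we have $\log M(k)\ge2k\log(n/k)-o(k\log n)$.
\end{lem}
\begin{proof}
The condition $c(p)\le k$ says that $p$ divides one of the integers $n-k,\dots,n+k+1$. The logarithm of their product is $2k\log n+O(k)$. The primes $p\le2k+1$ contribute at most
\[
\sum_{p\le2k+1}\left(\frac{(2k+2)\log p}{p-1}+\log2n\right)=2k\log k+O(k).
\]
Each larger prime divides at most one of the integers. So it is enough to show that only $o(k)$ primes $q$ have the property that $q^2$ divides one of them. There are only $o(k)$ primes below $k\sqrt{\log n}$. For the rest we use Roth's argument \cite{Roth51}.

Let $k\sqrt{\log n}\le Z\le\sqrt{2n}$ and $U:=\tfrac12(Z^4/n)^{1/3}$. Suppose that $q$ and $q+s$ are two such primes in $(Z,2Z]$ with $0<s\le U$. There are positive integers $l=n/q^2+O(k/Z^2)$ and $l'=n/(q+s)^2+O(k/Z^2)$. The integer
\[
l(2q-s)-l'(2q+3s)=-\frac{ns^3}{q^2(q+s)^2}+O(k/Z)
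\]
has modulus at most $\tfrac18+o(1)$, so it vanishes. Given three such primes $q$, $q+s$, $q+t$ with $0<s<t\le U$, we could compute the ratios of the three integers $l$ in this way and would obtain
\[
(2q+3s)(2q+3t-s)(2q-t)=(2q-s)(2q+3s-t)(2q+3t).
\]
But the two sides differ by $12st(t-s)$. Hence $(Z,2Z]$ contains $O(Z/U+1)=O((n/Z)^{1/3}+1)$ such primes. Summing over dyadic $Z$ gives $O((n/k)^{1/3})=o(k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:YV}}
\label{sec:proof}
Suppose that $n$ is large and that $Q_n^*=FG$ with $F,G\in\ZZ[x]$ monic and nonconstant. We fix the scales
\[
\gamma:=0.28,\quad H:=n^\gamma,\quad H':=H\log n,\quad K:=\lceil n^{0.6}\rceil.
\]
We show first that the core roots of one factor lie on a curve of low degree, then that they lie in a small finite set, and finally that this is impossible.

\subsection{A pairing and a box principle}
Let $\mathcal{O}$ be the ring of functions on the roots of $Q_n^*$ that are given by polynomials in $\QQ[x]$ and whose values are algebraic integers. It contains $x$, $b$, the $B_j$, and the indicator functions $\mathbf{1}_F$ and $\mathbf{1}_G$ of the two sets of roots. For $g\in\mathcal{O}$ and $P\in\QQ[x,b]$, put
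\[
\langle g,P\rangle:=\sum_{Q_n^*(x)=0}x\,g(x)P(x,b(x)).
\]
This number is rational, and it is an integer if $P$ defines an element of $\mathcal{O}$. Because of the factor $x$, only the core roots then contribute modulo a good prime.
\begin{lem}\label{l:pairing}
Let $g\in\mathcal{O}$ and let $p$ be good.
\begin{itemize}
\item[1.] Suppose that $\mm$ is removable on the set of core roots where $g\not\equiv0$, and that $\langle g,\mm'\rangle=0$ for all monomials $\mm'$ preceding $\mm$. Then $p$ divides $\langle g,\mm\rangle$.
\item[2.] If $\langle g,\mm\rangle=0$ for all monomials of weight at most $2c(p)$, then $g\equiv0$ at every core root.
\end{itemize}
\end{lem}
\begin{proof}
In statement 1 we have $\langle g,\mm\rangle=\langle g,\mm-r\rangle$, with $r$ as in the definition of removability, and every term of the last sum has positive valuation.

For statement 2, note that the core roots have distinct residues, so every $\overline{\mathbb{F}}_p$-valued function on them is a polynomial. By repeated use of statement 2 of Lemma~\ref{l:core}, it is a combination of monomials $x^ib^j$ with $i+j<c(p)$. Applying this to the indicator function of a single core root $x$ gives $xg(x)\equiv0$.
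\end{proof}

\begin{lem}\label{l:box}
Let $\mathcal{S}$ be a finite indexed family of elements of $\mathcal{O}$, and let $t_1,\dots,t_r\in\QQ[x,b]$ define elements of $\mathcal{O}$. Suppose that every difference $g$ of two members of $\mathcal{S}$ satisfies $|\langle g,t_\nu\rangle|\le T_\nu$. Suppose also that the positive integer $M_\nu$ divides $\langle g,t_\nu\rangle$ whenever $\langle g,t_1\rangle=\dots=\langle g,t_{\nu-1}\rangle=0$. If
\[
\log|\mathcal{S}|>\sum_\nu\left(\log(2T_\nu/M_\nu)\right)_+,
\]
then there are two members with different indices whose difference pairs to zero with every $t_\nu$.
\end{lem}
\begin{proof}
On a subfamily where the pairings with $t_1,\dots,t_{\nu-1}$ are constant, the pairing with $t_\nu$ takes at most $1+\lfloor T_\nu/M_\nu\rfloor\le\max(1,2T_\nu/M_\nu)$ values. Pass successively to a largest subfamily on which it is constant.
\end{proof}

\subsection{One factor lies on a curve}
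\begin{prop}\label{p:curve}
After interchanging $F$ and $G$ if necessary, there is a nonzero $P\in\ZZ[x,b]$, of weight $O(H)$ and with coefficients of size $n^{O(H)}$, such that $P\equiv0$ at the core roots of $F$ for every good prime with $c(p)\le2K$.
\end{prop}
\begin{proof}
Put $\alpha:=\tfrac23$ and $\beta:=\tfrac43(1-\gamma)$. Consider the polynomials
\begin{equation}
\sum_{\alpha i+\beta j\le H}c_{ij}x^iB_j,\quad c_{ij}\in\ZZ,\quad0\le c_{ij}\le n^{H-\alpha i-\beta j}.
\label{eq:family}
\end{equation}
By \eqref{eq:B-bound} and the inequality $j\log(H/j)\le H$, their values at the roots are bounded by $n^{H+o(H)}$. Let $\mathcal{S}$ consist of the functions $\mathbf{1}_FP_F+\mathbf{1}_GP_G$, indexed by pairs $(P_F,P_G)$ of polynomials \eqref{eq:family}. Then
\begin{equation}
\log|\mathcal{S}|\ge(2+o(1))\frac{H^3}{6\alpha\beta}\log n.
\label{eq:unknowns}
\end{equation}

For the $t_\nu$ we take all $x^iB_j$ with $i+2j\le4K$, in the order of their leading monomials. Put $k:=i+j$. For $k\le H/\log n$ we take $M_\nu=1$. These terms contribute $o(H^3\log n)$ to the sum in Lemma~\ref{l:box}.

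For $k>H/\log n$ we take $M_\nu=M(k)$, which is admissible for the following reason. If $g$ pairs to zero with the earlier $t_\nu$, then it does so with all earlier monomials. So $\langle g,x^iB_j\rangle$ equals $\langle g,x^ib^j\rangle$ times a rational number that is a unit at the primes dividing $M(k)$. These primes divide $\langle g,x^ib^j\rangle$ by statement 2 of Lemma~\ref{l:core} and statement 1 of Lemma~\ref{l:pairing}.

Write $\ell:=\log(n/k)/\log n$. Using \eqref{eq:B-bound}, Lemma~\ref{l:primes}, and $j\log(k/j)\le k$, we obtain
\[
\frac{\log(2T_\nu/M_\nu)}{\log n}\le H+\tfrac23i+\tfrac43\ell j-2\ell k+o(H+k)=H-\left(2\ell-\tfrac23\right)i-\tfrac23\ell j+o(H+k).
\]
Since $\ell\ge0.4-o(1)$, this is negative for $k>10H$. For $H/\log n<k\le10H$ we have $\ell=1-\gamma+o(1)$. The sum in Lemma~\ref{l:box} is therefore at most
\begin{equation}
(1+o(1))\frac{H^3}{6\alpha'\beta'}\log n,\quad\alpha':=\tfrac43-2\gamma,\quad\beta':=\tfrac23(1-\gamma).
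\label{eq:tests}
\end{equation}
The ratio of \eqref{eq:unknowns} to \eqref{eq:tests} tends to $2\alpha'\beta'/(\alpha\beta)=2-3\gamma>1$.

Lemma~\ref{l:box} thus gives differences $P_F$ and $P_G$ of polynomials \eqref{eq:family}, not both zero, such that $\mathbf{1}_FP_F+\mathbf{1}_GP_G$ pairs to zero with all polynomials of weight at most $4K$. By statement 2 of Lemma~\ref{l:pairing}, this function is $\equiv0$ at the core roots whenever $p$ is good and $c(p)\le2K$. We may assume $P_F\ne0$, and we obtain $P$ from $P_F$ by multiplying by a common denominator of size $n^{O(H)}$.
\end{proof}

\begin{rem}
The factorization enters through the factor $2$ in \eqref{eq:unknowns}. With a single copy of \eqref{eq:family} the ratio would be $1-\tfrac32\gamma<1$, and no conclusion would follow.
\end{rem}

\subsection{From the curve to a finite set}
We now repeat the argument on each component of the curve $P=0$.
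\begin{lem}\label{l:component}
Let $P_1\in\ZZ[x,b]$ be nonconstant, of weight $\delta=O(H)$ and with coefficients of size $n^{O(H)}$. Let $g_0\in\mathcal{O}$ have values of size $n^{O(H)}$. Suppose that $g_0P_1\equiv0$ at the core roots for every good prime with $c(p)\le2K$. Then there is $R\in\ZZ[x,b]$, not divisible by $P_1$, of weight $O(H')$ and with coefficients bounded by $n^{H'}$, such that $g_0R\equiv0$ at the core roots for every good prime with $c(p)\le K$.
\end{lem}
\begin{proof}
Call a monomial \emph{standard} if it is not divisible by the leading monomial of $P_1$. The number of standard monomials of weight $D$ is at most $\delta$. For $D\ge\delta$ it depends only on the parity of $D$, with mean $\tfrac12\delta$.

Let $\mathcal{S}$ consist of the functions $g_0R$, where $R$ is a combination of standard monomials of weights $D\le\tfrac32H'$ with integer coefficients in $[0,n^{H'-2D/3}]$. Since $|x|\le Cn^{2/3}$, $|b|\le Cn^{4/3}$, and $H=o(H')$, these functions are bounded by $n^{H'+o(H')}$. Moreover,
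\begin{equation}
\log|\mathcal{S}|\ge(1+o(1))\frac\delta2\cdot\frac{H'^2}{2\alpha}\log n.
\label{eq:unknowns2}
\end{equation}
For the $t_\nu$ we take all monomials of weight $D\le2K$, in order, so that
\[
\log T_\nu\le\left(H'+\tfrac23D+o(H'+D)\right)\log n.
\]
Let $M'(k)$ be the part of $M(k)$ that is prime to the leading coefficient of $P_1$. Then $\log M'(k)\ge\log M(k)-o(H'\log n)$. The following choices of $M_\nu$ are admissible by statement 3 of Lemma~\ref{l:core} and statement 1 of Lemma~\ref{l:pairing}.
\begin{itemize}
\item If $t_\nu$ is not standard, take $M_\nu=M'(2K)$. Then $\log M_\nu\ge(1.6-o(1))K\log n$, while $\log T_\nu\le(\tfrac43+o(1))K\log n$. These terms contribute nothing.
\item If $t_\nu$ is standard and $D\le H'/\sqrt{\log n}$, take $M_\nu=1$. These terms contribute $o(\delta H'^2\log n)$.
\item If $t_\nu$ is standard and $D>H'/\sqrt{\log n}$, take $M_\nu=M'(D-\delta-1)$. Here $\delta=o(D)$. With $\ell:=\log(n/D)/\log n$, we get
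\[
\frac{\log(2T_\nu/M_\nu)}{\log n}\le H'-\left(2\ell-\tfrac23\right)D+o(H'+D).
\]
This is negative for $D>10H'$, and for smaller $D$ we have $2\ell-\tfrac23=\alpha'+o(1)$.
\end{itemize}
The sum in Lemma~\ref{l:box} is therefore at most $(1+o(1))\tfrac12\delta H'^2(2\alpha')^{-1}\log n$. This is less than \eqref{eq:unknowns2}, because $\alpha'>\alpha$.

We obtain a nonzero combination $R$ of standard monomials such that $g_0R$ pairs to zero with all monomials of weight at most $2K$. Its leading monomial is standard, so $P_1$ does not divide $R$. Statement 2 of Lemma~\ref{l:pairing} completes the proof.
\end{proof}

\begin{prop}\label{p:finite}
There is a nonzero $\Omega\in\ZZ[x]$, of degree $O(HH')$ and with coefficients of size $n^{O(HH')}$, such that $\Omega\equiv0$ at the core roots of $F$ for every good prime with $c(p)\le K$.
\end{prop}
\begin{proof}
Write the polynomial of Proposition~\ref{p:curve} as $P=c_0\prod_iP_i^{m_i}$, with $c_0\in\ZZ$ and with $P_i\in\ZZ[x,b]$ nonconstant, irreducible, and pairwise coprime. The weights $\delta_i$ of the $P_i$ have sum $O(H)$. Let $\|\cdot\|_1$ denote the sum of the moduli of the coefficients. Gelfond's lemma \cite[Lemma 1.6.11]{BombieriG06} gives
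\[
\log|c_0|+\sum_im_i\log\|P_i\|_1=O(H\log n).
\]
Put $\widehat{P}_i:=P/P_i^{m_i}$. Lemma~\ref{l:component}, applied to $P_i$ and $g_0=\mathbf{1}_F\widehat{P}_i$, gives a polynomial $R_i$ such that $\widehat{P}_iR_i$ is coprime to $P_i$ and is $\equiv0$ at the core roots of $F$.

If $P_i$ does not involve $b$, let $\Omega_i:=P_i$. Otherwise let $\Omega_i$ be the resultant of $P_i$ and $\widehat{P}_iR_i$ with respect to $b$. In both cases $\Omega_i$ is a nonzero element of $\ZZ[x]$ lying in the ideal $(P_i,\widehat{P}_iR_i)$ of $\ZZ[x,b]$. Its degree is $O(\delta_iH')$, and the Sylvester determinant shows that
\[
\log\|\Omega_i\|_1=O(H'\log\|P_i\|_1+\delta_iH'\log n).
\]
At a core root of $F$, either $c_0\equiv0$, or some $P_i\equiv0$ and hence $\Omega_i\equiv0$. So $\Omega:=c_0\prod_i\Omega_i$ has the required properties.
\end{proof}

\subsection{Conclusion}
Let $d:=\deg F$, and note that $HH'=n^{0.56}\log n$. By Huxley's theorem \cite{Huxley72}, for each fixed $\theta\in(\tfrac7{12},1)$ the interval $[n-n^\theta,n]$ contains $(1+o(1))n^\theta/\log n$ primes. Take $\theta=0.6$. These primes are good and satisfy $c(p)\le K$, and only $O(HH')$ of them divide all the coefficients of $\Omega$.

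For each of the others, $F$ has at most $\deg\Omega$ core roots, since the core roots have distinct residues. By Lemma~\ref{l:blocks}, such a prime divides $d-t$ for some integer $t$ with $-2\le t\le\deg\Omega+1$. If $d>\deg\Omega+1$, then each $d-t$ is a positive integer at most $N+2$, and it has at most two prime factors in our interval. This would account for only $O(HH')$ primes. Hence
\[
d\le\deg\Omega+1<K.
\]

Now let $p$ divide $M(K)$, so that $p>2K+1$. By \eqref{eq:padic}, a nonzero root with $v(x)>0$ has degree at least $p-1>d$ over $\QQ_p$. Thus every root of $F$ is a core root. Let $j\in\{K,K+1,K+2\}$. By statement 1 of Lemma~\ref{l:core}, $v(B_j)>0$ at every root of $F$, and since these roots are unramified, $v(B_j)\ge1$.

The roots of $F$ form a Galois-stable set, so the values of $B_j/M(K)$ on them are algebraic integers. By \eqref{eq:B-bound} and Lemma~\ref{l:primes}, all of these values have modulus less than $1$, and hence they vanish. So $a_K=a_{K+1}=a_{K+2}=0$ at each root of $F$. The coefficient of $a_{j-2}$ in \eqref{eq:recurrence} is nonzero for $j\le n$, so running the recurrence backwards gives $a_0=0$. This contradicts $a_0=1$ and completes the proof of Theorem~\ref{thm:YV}.\qed

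\section{The Umemura Polynomials for $m=0$}
\label{sec:Umemura}
For $m=0$ the Newton polygon of $s_n$ can be found exactly at every odd prime $p$.

\subsection{Valuations of skew Schur functions}
For a power series $g(\lambda)$ with $g(0)=1$, let $S_{\mu/\nu}[g]$ be the skew Schur function in which the complete symmetric functions are replaced by the coefficients of $g$. It is an integer polynomial in these coefficients, and
\[
S_{\mu/\nu}[g_1g_2]=\sum_\kappa S_{\mu/\kappa}[g_1]S_{\kappa/\nu}[g_2].
\]
We use the following standard facts \cite[Chapter I]{Macdonald95}. Let $\mu^{(1)},\dots,\mu^{(p)}$ be the $p$-quotient of $\mu$, and let $w_j(\mu)$ be the number of hook lengths of $\mu$ divisible by $p^j$. Then $w_j(\mu)=\sum_rw_{j-1}(\mu^{(r)})$ for $j\ge1$. The $p^j$-core of $\mu$ has size $|\mu|-p^jw_j(\mu)$, which is nondecreasing in $j$. It is obtained by replacing each $\mu^{(r)}$ with its $p^{j-1}$-core. Finally, by Littlewood's formula,
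\[
S_{\mu/\kappa}[g(\lambda^p)]=\pm\prod_rS_{\mu^{(r)}/\kappa^{(r)}}[g]
\]
if $\kappa$ is obtained from $\mu$ by removing rim hooks of length $p$, and the left-hand side vanishes otherwise. Put
\[
V(\mu,i):=\sum_{j\ge1}\min\left(i/p^j,w_j(\mu)\right).
\]
\begin{lem}\label{l:skew}
Let $p$ be odd, $\nu\subseteq\mu$, and $i:=|\mu|-|\nu|$. Then $v(S_{\mu/\nu}[\ee^\lambda])\ge-V(\mu,i)$. If $i=p^kw_k(\mu)$ for some $k\ge0$, then equality holds if and only if $\nu$ is the $p^k$-core of $\mu$.
\end{lem}
\begin{proof}
We use induction on $|\mu|$. The case $k=0$, in which $\nu$ is empty, is the hook length formula. The Artin-Hasse series $E(\lambda):=\exp(\sum_{j\ge0}\lambda^{p^j}/p^j)$ has $p$-integral coefficients. With $t:=-\lambda^p/p$ we have $\ee^\lambda=\ee^tI(t)E(\lambda)$, where
\[
I(t):=\exp\Big(\sum_{j\ge2}p^{p^{j-1}-j}t^{p^{j-1}}\Big)\in1+p\ZZ_p[[t]].
\]
Hence $S_{\mu/\nu}[\ee^\lambda]$ is a sum of terms
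\begin{equation}
\pm p^{-i'}S_{\kappa/\nu}[E]\prod_rS_{\mu^{(r)}/\rho_r}[\ee^t]\,S_{\rho_r/\kappa^{(r)}}[I],\quad i':=\sum_ri_r,\quad i_r:=|\mu^{(r)}|-|\kappa^{(r)}|,
\label{eq:terms}
\end{equation}
where $pi'=|\mu|-|\kappa|$, so that $i'\le\min(i/p,w_1(\mu))$. By induction, the valuation of \eqref{eq:terms} is at least
\begin{equation}
-i'-\sum_rV(\mu^{(r)},i_r)\ge-i'-\sum_{j\ge2}\min\left(i'/p^{j-1},w_j(\mu)\right)\ge-V(\mu,i).
\label{eq:chain}
\end{equation}
It is strictly larger if some $\rho_r\ne\kappa^{(r)}$, because $I\equiv1$ modulo $p$.

Suppose that $i=p^kw_k(\mu)$ with $k\ge1$, so that $i/p\le w_1(\mu)$. A term can have valuation $-V(\mu,i)$ only if $i'=i/p$, which means $\kappa=\nu$, and $\rho_r=\nu^{(r)}$ for all $r$. In that case $\sum_ri_r=p^{k-1}\sum_rw_{k-1}(\mu^{(r)})$, and equality in \eqref{eq:chain} forces $i_r=p^{k-1}w_{k-1}(\mu^{(r)})$ for each $r$. (For $k=1$ this follows already from $i_r\le|\mu^{(r)}|$.) By induction each $\nu^{(r)}$ must then be the $p^{k-1}$-core of $\mu^{(r)}$, so $\nu$ is the $p^k$-core of $\mu$. Conversely, for this $\nu$ the term just described has valuation exactly $-V(\mu,i)$, and all other terms have larger valuation.
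\end{proof}

\subsection{Proof of Theorem~\ref{thm:Umemura}}
Let $\Delta_n:=(n,n-1,\dots,1)$. Its hook lengths are the odd numbers $h<2n+1$, each with multiplicity $\tfrac12(2n+1-h)$, and their product is $A_n$. By \eqref{eq:Umemura} and the Jacobi-Trudi formula,
\begin{equation}
s_n(x;0)=A_n\sum_\nu(2x)^{N-|\nu|}S_{\Delta_n/\nu}[\ee^\lambda]\,S_\nu[(1+\lambda)^{1/2}].
\label{eq:expansion}
\end{equation}
Since $\Delta_n$ is self-conjugate, $s_n(x;-1)=(-1)^Ns_n(-x;0)$. So it is enough to treat $s_n(x;0)$, and we may assume $n\ge2$.

Let $p$ be odd. The last factor in \eqref{eq:expansion} is $p$-integral. If $\nu=\Delta_c$ is a staircase, it is a unit. Indeed, the content $l$ occurs in $\Delta_c$ with multiplicity $\lceil\tfrac12(c-|l|)\rceil$, so the numbers $|1-2l|$ run exactly through the hook lengths, and the hook-content formula gives
\[
S_{\Delta_c}[(1+\lambda)^{1/2}]=\pm2^{-N_c}.
\]
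The staircases are the $2$-cores, and the $p^k$-core of a $2$-core is again a $2$-core \cite{Olsson09}. Hence Lemma~\ref{l:skew} shows that the Newton polygon of $s_n(x;0)$ is the graph of $i\mapsto v(A_n)-V(\Delta_n,i)$.

Consequently, exactly $p^jw_j(\Delta_n)-p^{j+1}w_{j+1}(\Delta_n)$ roots have valuation $p^{-1}+\dots+p^{-j}$. Their degrees over $\QQ_p$ are divisible by $p^j$. If $q=p^k$ and $d$ is the degree of a factor of $s_n(x;0)$ over $\QQ$, it follows that
\begin{equation}
d\equiv t\pmod q\quad\text{for some $t$ with}\quad0\le t\le N-qw_k(\Delta_n).
\label{eq:degree}
\end{equation}
Counting hook lengths gives $N-qw_k(\Delta_n)=\tfrac18(\sigma^2-1)$, where $\sigma$ is the distance from $2n+1$ to $2q\ZZ$. This number is $0$ if $q$ divides $n$ or $n+1$, and it is $1$ if $q$ divides $n-1$ or $n+2$.

Suppose that $0<d<N$, and write $N=2^aN'$ with $N'$ odd. By \eqref{eq:degree}, $d=uN'$ for an integer $u$ with $0<u<2^a$. In particular $a\ge1$, so $N-1=\tfrac12(n-1)(n+2)$ is odd. Put $L:=(N-1)/\gcd(3,N-1)$. Since $\gcd(n-1,n+2)$ divides $3$, every prime power dividing $L$ divides $n-1$ or $n+2$. By \eqref{eq:degree}, $L$ divides $d(d-1)$. As $2^ad=uN\equiv u\pmod L$, it follows that $L$ divides $u(2^a-u)$. Finally $2^{a+1}\le n+1$, and therefore
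\[
\tfrac16(n-1)(n+2)\le L\le u(2^a-u)\le4^{a-1}\le\tfrac1{16}(n+1)^2.
\]
This is false for $n\ge2$, and Theorem~\ref{thm:Umemura} is proved.\qed

\end{document}
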